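# ON CHAINS OF INVARIANT FACES OF A POLYHEDRAL CONE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a linear map preserving a polyhedral cone $K$, and let $\lambda$ be a distinguished eigenvalue of $A$. Tam and Schneider extended the Rothblum Index theorem by showing that a longest chain of semi-distinguished $A$-invariant faces associated with $\lambda$ has $m_\lambda$ members, where $m_\lambda$ is the largest order of a generalized eigenvector for $\lambda$ in $K$. We give a short proof from first principles. It evaluates the defining inequalities of $K$ along the curves $t\mapsto e^{t(A-\lambda I)}x$, and uses the fact that a nonconstant polynomial bounded below on $[0,\infty)$ has a positive leading coefficient. It needs no duality theory of faces, no theorem on nonnegative matrices, and no form of the Perron–Frobenius theorem.

*2020 Mathematics Subject Classification.* Primary 15B48; Secondary 15A18, 47B65.

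*Key words and phrases.* Cone-preserving map, polyhedral cone, semi-distinguished invariant face, generalized eigenvector, Rothblum Index theorem, matrix exponential.

## 1. INTRODUCTION

This note concerns the cone-theoretic approach to Perron–Frobenius theory developed by Tam, Schneider and Wu, and surveyed in [Tam 2]. In that approach the invariant faces of a cone play the part of the classes of a nonnegative matrix. The model result is the following.

**Theorem A.** (Rothblum Index theorem) [Rot, Theorem 3.1(2)] *For a nonnegative matrix $P$, the index of the eigenvalue $\rho(P)$ equals the largest number of members in a chain of basic classes of $P$.*

Hershkowitz and Schneider [H–S] extended Theorem A to all distinguished eigenvalues. Tam and Schneider [T–S, Theorem 5.1] then extended it to all maps preserving a polyhedral cone. Our purpose is to give a simpler proof of their theorem, which is restated below as Theorem 4.1. Short proofs of Theorem A, or of its analog on $L^p$, appear in [F–N] and [D–L–Z]. They rely on a decomposition into classes or atoms, which a general polyhedral cone does not provide.

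The proof in [T–S] has three ingredients.

(a) The theory of spectral pairs of faces, which rests on the Perron–Schaefer condition and on Schneider's theorem [Schn] that the highest principal component of $A$ preserves $K$.

(b) For the upper bound, a study of the eigenvectors of $A^T$ in the dual cone. This uses the duality operator on faces, the maximal Jordan blocks of $A^T$, and Tam's criterion [Tam 1, Theorem 5.1] for a generalized eigenvector to exist in the interior of $K$.

(c) For the construction of the chain, the existence in $K$ of a Jordan chain of full length for $\rho(A)$ [Tam 1, Theorem 7.5(ii)], which had been deduced from the corresponding theorem for nonnegative matrices.

An analytic proof of a stronger form of (c) was announced in [T–S]. Tam [Tam 3] later developed this part of the theory by the resolvent method of Hartwig, Neumann and Rose [H–N–R] (see also [N–S]).

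Here one elementary tool replaces all three ingredients. If $u$ is a generalized eigenvector for $\lambda$, then each linear form defining $K$ is a polynomial along the curve $e^{t(A-\lambda I)}u$. What we need of (a) follows by comparing degrees, and (c) follows by inspecting leading coefficients. In place of (b) we take the least of finitely many ratios, formed from those polynomials that are constant. This exhibits the forbidden decomposition of a face directly.

Several ideas are borrowed. The overall plan, which is to obtain the chain from minimal faces and to bound it by the strict increase of orders, is that of [T–S]. The faces in Lemma 3.1 are essentially those of [T–S, Corollary 4.10]. Lemma 3.2 is an exponential counterpart of the observation in [H–N–R] that the resolvent of a nonnegative matrix, multiplied by the Perron projection, is nonnegative just to the right of the spectral radius. The link between chains of classes and rates of growth is studied in [F–S], and subtracting the largest admissible multiple of a vector is a classical device of Perron–Frobenius theory. What appears to be new is the proof of Lemma 4.3, and the resulting self-contained proof of the whole theorem. (The full texts of [H–N–R], [Tam 2] and [Tam 3] were not available for comparison; they are described from abstracts and from recollection.)

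Section 2 fixes the notation. Section 3 contains two lemmas on the exponential, and Section 4 the proof of the theorem. In Section 5 we recover (c) and Theorem A as consequences.

## 2. PRELIMINARIES

Throughout, $K$ is a proper (closed, pointed, full) polyhedral cone in $\mathbb R^n$, and $A$ is a real matrix with $AK\subseteq K$. We fix linear forms $f_1,\dots,f_r$ such that
$$K=\{x\in\mathbb R^n: f_i(x)\ge 0\ \text{ for } i=1,\dots,r\},$$
and write $y\le x$ when $x-y\in K$. Since $K$ is pointed, the $f_i$ have no common zero other than $0$. Hence
$$0\le y_t\le x_t\ \text{ and }\ x_t\to0\quad\Longrightarrow\quad y_t\to 0. \tag{1}$$

A *face* of $K$ is a convex subcone $F$ such that $0\le y\le x\in F$ implies $y\in F$. The smallest face including a set $S\subseteq K$ is denoted by $\Phi(S)$, and the *join* of two faces is $F\vee G=\Phi(F\cup G)$. We use the following basic facts about a face $F$ and a vector $u\in K$ (see [Bar]).

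- $F=K\cap\operatorname{span}F$, and the faces of $F$ are the faces of $K$ included in $F$.
- $\Phi(u)=\{y: 0\le y\le cu \text{ for some } c>0\}$.
- $u\in\operatorname{relint}F$ if and only if $F=\Phi(u)$.

A face $F$ is *invariant* if $AF\subseteq F$. An invariant face is *join-irreducible* if it is not the join of two invariant faces properly included in it.

An eigenvalue $\lambda$ is *distinguished* if it has an eigenvector in $K$; necessarily $\lambda\ge0$. Given $\lambda$, put
$$N=A-\lambda I,\qquad E=\ker N^n .$$
The nonzero vectors of $E$ are the generalized eigenvectors for $\lambda$. The *order* of $x\in E$, written $\operatorname{ord}x$, is the least $k\ge0$ with $N^kx=0$. We set
$$m_\lambda=\max\{\operatorname{ord}x: x\in K\cap E\}.$$
Following [T–S], we call $F$ a *semi-distinguished $A$-invariant face associated with $\lambda$* if it is invariant and join-irreducible, and $\operatorname{relint}F$ contains a nonzero vector of $E$. As $A$ and $\lambda$ are fixed, we usually say just *semi-distinguished*.

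**Lemma 2.1.** *Let $W$ be an $A$-invariant subspace with $K\cap W\ne\{0\}$. Then $\Phi(K\cap W)$ is an invariant face whose relative interior contains a nonzero vector of $W$.*

*Proof.* Take $u\in\operatorname{relint}(K\cap W)$. Every $x\in K\cap W$ satisfies $x\le cu$ for some $c>0$. Hence $\Phi(K\cap W)=\Phi(u)$ and $u\neq0$. In particular $Au\le cu$ for some $c>0$, so $\Phi(u)$ is invariant. $\square$

## 3. THE EXPONENTIAL OF A CONE-PRESERVING MAP

In this section we assume that $\lambda=\rho(A)$. Let $Q$ be the projection onto $E$ along the range of $N^n$, and let
$$T_t=e^{tN}=e^{-\lambda t}\sum_{k\ge0}\frac{t^k}{k!}A^k\qquad(t\ge0).$$
Both $Q$ and $T_t$ are real polynomials in $A$. The series shows that
$$T_tx\ge e^{-\lambda t}x\ge 0\qquad(x\in K). \tag{2}$$
Since $T_t$ is invertible and commutes with $N$, it preserves the order of each vector of $E$.

Every eigenvalue $\mu\ne\lambda$ of $A$ satisfies $|\mu|\le\lambda$, and hence $\operatorname{Re}(\mu-\lambda)<0$. Therefore $T_t(I-Q)\to0$, and for every $x\in\mathbb R^n$,
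$$T_tx=T_tQx+o(1)\quad(t\to\infty),\qquad T_tQx=\sum_{0\le j<\operatorname{ord}Qx}\frac{t^j}{j!}N^jQx. \tag{3}$$

**Lemma 3.1.** *For each integer $k\ge0$, the set $K_k=\{x\in K:\operatorname{ord}Qx\le k\}$ is a face of $K$.*

*Proof.* By (3), $K_k=\{x\in K: t^{-k}T_tx\to0\}$, which is a convex cone. If $0\le y\le x\in K_k$, then $0\le T_ty\le T_tx$ by (2), and so $y\in K_k$ by (1). $\square$

**Lemma 3.2.** *Let $F$ be an invariant face and let $x\in F$. For all sufficiently large $t$, the vectors $N^jT_tQx$ $(j\ge0)$ all lie in $F$.*

*Proof.* By (2) and (3), the polynomial $q_i(t)=f_i(T_tQx)$ satisfies $\liminf_{t\to\infty}q_i(t)\ge0$. So it is zero or has a positive leading coefficient, and the same is then true of each derivative
$$q_i^{(j)}(t)=f_i(N^jT_tQx).$$
Only finitely many of these polynomials are nonzero, so for large $t$ they are all nonnegative. The vectors $N^jT_tQx$ then lie in $K$. They also lie in the $A$-invariant subspace $\operatorname{span}F$, and hence in $F$. $\square$

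## 4. THE INDEX THEOREM FOR A POLYHEDRAL CONE

**Theorem 4.1.** (Tam and Schneider) *Suppose that $A$ preserves the polyhedral cone $K$, and that $\lambda$ is any distinguished eigenvalue of $A$. Then the largest number of distinct members in a chain of semi-distinguished $A$-invariant faces of $K$ associated with $\lambda$ is exactly $m_\lambda$.*

We need two lemmas, one to build the chain and one to bound it. In both we keep the assumption $\lambda=\rho(A)$, which will be removed in the proof of the theorem.

**Lemma 4.2.** *Let $k\ge1$, and let $F$ be an invariant face not included in $K_{k-1}$. Then $F$ includes a semi-distinguished face $\Phi(u)$ with $u\in E$ and $\operatorname{ord}u=k$.*

*Proof.* Among the invariant faces included in $F$ but not in $K_{k-1}$, choose a minimal one, $G$. The invariant faces properly included in $G$ all lie in the face $K_{k-1}$, and so do their joins. Thus $G$ is join-irreducible.

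Pick $x\in G$ with $l=\operatorname{ord}Qx\ge k$. By Lemma 3.2, for large $t$ the face $G$ contains $N^{l-k}T_tQx$, a vector of $E$ of order $k$. Put $W=\operatorname{span}G\cap\ker N^k$. Then $\Phi(K\cap W)$ is included in $G$ but not in $K_{k-1}$. By Lemma 2.1 and minimality,
$$G=\Phi(K\cap W)=\Phi(u)\quad\text{for some } u\in W.$$
Finally, $u\notin K_{k-1}$ because $G\not\subseteq K_{k-1}$. So $\operatorname{ord}u=k$. $\square$

**Lemma 4.3.** *Let $F=\Phi(u)$ be a semi-distinguished face, where $u\in E$, and let $G$ be an invariant face properly included in $F$. Then $\operatorname{ord}y<\operatorname{ord}u$ for every $y\in G\cap E$.*

*Proof.* The polynomials $p_i(t)=f_i(T_tu)$ are nonnegative on $[0,\infty)$. Let $J$ be the set of indices $i$ for which $p_i$ is constant. For $i\notin J$ we have $p_i(t)\to\infty$, and $p_i'(t)>0$ for large $t$. For $i\in J$ the polynomial $f_i(T_ty)$ is also constant, because $0\le y\le bu$ for some $b>0$, so that $0\le f_i(T_ty)\le b\,p_i(t)$ on $[0,\infty)$.

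We claim that $f_i(y)=0$ for every $i\in J$. If not, let
$$c=\min\left\{\frac{f_i(u)}{f_i(y)}: i\in J,\ f_i(y)>0\right\}\ge 0,$$
and let the minimum be attained at $j$. Consider $z=T_su-cy$. For $i\in J$ and all $t\ge0$,
$$f_i(T_tz)=f_i(u)-cf_i(y)\ge0,\quad\text{with equality for } i=j.$$
Take $s$ so large that $f_i(z)=p_i(s)-cf_i(y)>0$ for all $i\notin J$. Then $z\in K\cap\operatorname{span}F=F$, and $z$ belongs to
$$H=\{x\in F: f_j(T_tx)=0\text{ for all }t\ge0\}=\{x\in F: f_j(A^kx)=0\text{ for all }k\ge0\}.$$
Each form $x\mapsto f_j(A^kx)$ is nonnegative on $K$, so $H$ is an invariant face. Also $H\ne F$, since $f_j(y)>0$. By (2),
$$e^{-\lambda s}u\le T_su=cy+z\in G\vee H .$$
Hence $F=\Phi(u)=G\vee H$. This contradicts the join-irreducibility of $F$ and proves the claim.

Now let $v=NT_tu$ with $t$ large. Then $f_i(v)=p_i'(t)$ is zero for $i\in J$ and positive for $i\notin J$. So $v\in K$ and, by the claim, $y\le c'v$ for some $c'>0$. Lemma 3.1 gives
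$$\operatorname{ord}y\le\operatorname{ord}v=\operatorname{ord}u-1. \qquad\square$$

*Proof of Theorem 4.1.* We first reduce to the case $\lambda=\rho(A)$. By Lemma 2.1, $L=\Phi(K\cap E)$ is an invariant face, equal to $\Phi(w)$ for some nonzero $w\in E$. It includes $K\cap E$, and hence every semi-distinguished face. So passing to the polyhedral cone $L$ and the restriction $A|_{\operatorname{span}L}$ changes neither $m_\lambda$ nor the family of semi-distinguished faces.

For every $s>\lambda$ we have $s^{-k}A^kw\to0$ as $k\to\infty$. By (1), $s^{-k}A^kx\to0$ for all $x\in\Phi(w)$, and hence for all $x\in\operatorname{span}L$. Thus the restriction has spectral radius $\lambda$, and we may assume that $\lambda=\rho(A)$.

Write $m=m_\lambda$. Since $K\not\subseteq K_{m-1}$, we can apply Lemma 4.2 with $k=m,m-1,\dots,1$, first to $K$ and then each time to the face just obtained. This gives semi-distinguished faces
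$$\Phi(u_m)\supseteq\Phi(u_{m-1})\supseteq\dots\supseteq\Phi(u_1),\qquad u_k\in E,\quad\operatorname{ord}u_k=k .$$
They are distinct, because $\Phi(u_k)$ is included in $K_k$ but not in $K_{k-1}$.

Conversely, let $F_1\subsetneq\dots\subsetneq F_p$ be semi-distinguished faces, and choose nonzero vectors $y_i\in E\cap\operatorname{relint}F_i$. By Lemma 4.3,
$$1\le\operatorname{ord}y_1<\dots<\operatorname{ord}y_p\le m,$$
so $p\le m$. $\square$

Polyhedrality is needed to choose one large parameter for all the $f_i$ (Lemmas 3.2 and 4.3), and to attain the minimum $c$. For general proper cones both halves of the theorem can fail [T–S, Examples 5.4 and 5.5]. The next example shows that the factor $T_t$ cannot be omitted from Lemma 3.2.

**Example 4.4.** Let $K=\mathbb R^3_+$, $\lambda=1$ and
$$A=\begin{bmatrix}1&1&0\\0&1&1\\0&0&0\end{bmatrix}.$$
Then $Qe_3=(-1,1,0)^T\notin K$, whereas $T_tQe_3=(t-1,1,0)^T\in K$ for $t\ge1$. For $t>1$, this vector and its derivative $e_1$ generate the chain $\Phi(e_1+e_2)\supsetneq\Phi(e_1)$ of $m_1=2$ semi-distinguished faces.

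## 5. TWO KNOWN RESULTS AS CONSEQUENCES

Nothing in this section is needed for Theorem 4.1. Take $\lambda=\rho(A)$. We now use the Perron–Frobenius theorem, in the form that the spectral radius of a map preserving a proper cone is an eigenvalue. Let $\nu$ be the index of this eigenvalue. First we recover ingredient (c) of the Introduction.

**Corollary 5.1.** (cf. [Tam 1, Theorem 7.5])

(i) *For each invariant face $F$, the subspace $E\cap\operatorname{span}F$ is spanned by $E\cap F$.*

(ii) *There is a vector $w\in E$ of order $\nu$ with $w,Nw,\dots,N^{\nu-1}w\in K$. In particular, $\rho(A)$ is distinguished and $m_{\rho(A)}=\nu$.*

*Proof.* (i): Choose a basis $x_1,\dots,x_d$ of $\operatorname{span}F$ from $F$. The vectors $T_tQx_i$ span $E\cap\operatorname{span}F$, and by Lemma 3.2 they lie in $F$ for large $t$.

(ii): Since $K$ spans $\mathbb R^n$, some $x\in K$ has $N^{\nu-1}Qx\ne0$. Take $w=T_tQx$ with $t$ large, and apply Lemma 3.2. $\square$

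*Proof of Theorem A.* Take $A=P$ and $K=\mathbb R^n_+$. The face of vectors supported in an index set $S$ is invariant exactly when $S$ contains every index having access to $S$, and joins of faces correspond to unions of sets (cf. [T–S, Theorem 3.1]). So the nonzero join-irreducible invariant faces are the faces $F_\alpha$ supported on the indices having access to a single class $\alpha$. Moreover, $F_\beta\subseteq F_\alpha$ exactly when $\beta$ has access to $\alpha$.

Deleting the indices of $\alpha$ gives the largest invariant face $F'_\alpha$ properly included in $F_\alpha$. The map induced by $P$ on $\operatorname{span}F_\alpha/\operatorname{span}F'_\alpha$ is represented by the diagonal block $P_{\alpha\alpha}$. The class $\alpha$ is basic exactly when $\rho(P)$ is an eigenvalue of this block, that is, when
$$E\cap\operatorname{span}F_\alpha\not\subseteq\operatorname{span}F'_\alpha .$$
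By Corollary 5.1(i), this is equivalent to $E\cap F_\alpha\not\subseteq F'_\alpha$. By Lemma 2.1, it is therefore equivalent to $E$ meeting $\operatorname{relint}F_\alpha$.

Thus chains of basic classes correspond to chains of semi-distinguished faces associated with $\rho(P)$. Theorem 4.1 and Corollary 5.1(ii) complete the proof. $\square$
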